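\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={33pc,605pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\EQ}{\mathbf E_{\mathbf Q}}
\newcommand{\Piic}{\mathbf P_{\mathrm{IIC}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Reff}{R_{\mathrm{eff}}}

\begin{document}

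\title[Heat kernel fluctuations for the IIC]{Heat kernel fluctuations for the high-dimensional incipient infinite cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study simple random walk on the incipient infinite cluster of critical bond percolation on $\bbZ^d$, for $d\geq 11$ and for sufficiently spread-out models with $d>6$. Its return probability is known to decay as $n^{-2/3}$ up to powers of $\log n$. We prove that it almost surely fluctuates around $n^{-2/3}$ in both directions, and that the fluctuations lie between two powers of $\log\log n$. The upward fluctuations have the exact order $(\log\log n)^{1/3}$, as in the one-dimensional Bouchaud trap model of index $1/2$. These results are deduced from laws of the iterated logarithm for the volume of intrinsic balls.
\end{abstract}

\maketitle

\section{Introduction}

The return probability of a random walk on a critical random graph typically decays at an anomalous polynomial rate. Whether this rate describes the walk in a fixed environment up to constants is a finer question. A critical graph remains random on every scale, so one expects exceptional scales at which it is unusually thin or fat, and at which the heat kernel departs from its typical value. This has been confirmed for several models that have a branching structure, an exact sampling algorithm or a good deal of independence.

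The example that motivated much of the subject is the incipient infinite cluster (IIC) of percolation on $\bbZ^d$, and it has none of these features. The aim of this article is to establish heat kernel fluctuations for the IIC in high dimensions, and to determine the size of the upward fluctuations up to constants. We follow the route taken by Andres, Croydon and Kumagai \cite{ACK} for the one-dimensional Bouchaud trap model, in which laws of the iterated logarithm for the volume are converted into statements about the heat kernel. In their setting the volume is a sum of independent random variables. Most of our work goes into finding a substitute for this independence.

\subsection{The model}

We equip $\bbZ^d$ either with its nearest-neighbour edges, or with all edges $\{x,y\}$ such that $0<|x-y|_\infty\leq L$ (the spread-out model), and write $\Delta$ for the degree. Let $\bP_p$ be the law of Bernoulli bond percolation with parameter $p$, let $\bE_p$ be the associated expectation, and let $p_c\in(0,1)$ be the critical value. We write $\cC(x)$ for the open cluster of $x$, viewed as a graph, and set $\cC:=\cC(0)$ and $\chi(p):=\bE_p|\cC|$, where $|\cdot|$ counts vertices. With $d_\omega$ denoting graph distance along open edges, we put
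\[B(x,r):=\{y:d_\omega(x,y)\leq r\},\qquad \partial B(x,r):=\{y:d_\omega(x,y)=r\}.\]
The centre is omitted when $x=0$, and $V(r):=|B(r)|$. The following is assumed throughout, with $\langle x\rangle:=1+|x|$.

\begin{assumption}\label{ass}
We have $d>6$, and $\tau(x):=\bP_{p_c}(0\leftrightarrow x)$ is bounded above and below by constant multiples of $\langle x\rangle^{2-d}$.
\end{assumption}

This holds for the nearest-neighbour model with $d\geq 11$, see \cite{FH,Hara}, and for the spread-out model with $d>6$ and $L$ large, see \cite{HHS}.

For $q<p_c$, define a probability measure on pairs $(\omega,\zeta)$, consisting of a configuration and a vertex, by
\begin{equation}\label{Qdef}
\bQ_q(d\omega,\,\zeta=x):=\chi(q)^{-1}\one_{\{0\leftrightarrow x\}}\,\bP_q(d\omega).
\end{equation}
The IIC measure $\Piic$ is the weak limit of the law of $\omega$ under $\bQ_q$ as $q\uparrow p_c$. Van der Hofstad and J\'arai \cite{HJ} constructed this limit by means of the lace expansion, and showed that it is also the limit of $\bP_{p_c}(\cdot\,|\,0\leftrightarrow x)$ as $|x|\to\infty$. We will not need these facts, since our arguments apply to any weak limit point.

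Under $\Piic$ the graph $\cC$ is infinite. Let $(X_n)_{n\geq0}$ be simple random walk on it, with quenched law $P^\omega_x$ when started from $x$. The heat kernel is
\[p^\omega_n(x,y):=\frac{P^\omega_x(X_n=y)}{\deg_{\cC}(y)}.\]

\subsection{Heat kernel and volume fluctuations}

Kozma and Nachmias \cite{KN} proved the Alexander--Orbach conjecture in the present setting. Combined with the general theory of \cite{BJKS}, their estimates give a constant $\beta$ such that, almost surely, for large $n$,
\begin{equation}\label{KNbound}
(\log n)^{-\beta}n^{-2/3}\leq p^\omega_{2n}(0,0)\leq(\log n)^{\beta}n^{-2/3}.
\end{equation}
See \cite{HHH} for further results on this walk. For the IIC on a regular tree, Barlow and Kumagai \cite{BK} showed that the true corrections are powers of $\log\log n$, and that some correction is necessary. Fluctuations have since been found for critical trees with infinite variance \cite{CK}, for uniform spanning trees in two and three dimensions \cite{BCK,SW}, and, by means of a general criterion, for one-dimensional critical long-range percolation \cite{FHK}. A survey is given in \cite{ACKsurvey}. For the IIC on $\bbZ^d$, to the best of our knowledge, it has remained open whether $n^{2/3}p^\omega_{2n}(0,0)$ has unbounded fluctuations, and whether the logarithms in \eqref{KNbound} can be replaced by iterated ones. Our main result answers both questions.

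\begin{theorem}\label{thm:HK}
The following hold $\Piic$-a.s.
\begin{enumerate}[(i)]
\item We have
\[\limsup_{n\to\infty}\frac{p^\omega_{2n}(0,0)}{n^{-2/3}(\log\log n)^{1/3}}\in(0,\infty).\]
\item We have
\[\liminf_{n\to\infty}\frac{p^\omega_{2n}(0,0)}{n^{-2/3}(\log\log n)^{-\theta}}=\begin{cases}0,&\text{if }\theta<1/3,\\ \infty,&\text{if }\theta>17/3.\end{cases}\]
\end{enumerate}
\end{theorem}

\begin{remark}
(i) Part (i) has the same form as \cite[Theorem~1.2(i)]{ACK} for traps of tail index $\alpha=1/2$. One may think of the cut edges on the way from the origin to infinity as the edges of a half-line, and of the finite pieces between them as traps, whose sizes have this tail index. The analogy does not extend to part (ii). In the trap model the downward fluctuations are powers of $\log n$, because an arbitrarily large mass can sit at one site. In the IIC a very large trap is also very long.

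(ii) We do not identify the critical value of $\theta$ in part (ii), and we do not expect $17/3$ to be optimal.

(iii) There has been recent progress on distributional limits for distances and for random walks on critical clusters, see \cite{CCHS,SL}. We do not use such results. The exceptional scales behind Theorem~\ref{thm:HK} correspond to events of vanishing probability, for which convergence in law provides no lower bound.
\end{remark}

The corresponding statement for the volume is as follows.

\begin{theorem}\label{thm:vol}
It holds $\Piic$-a.s.\ that
\[\liminf_{r\to\infty}\frac{V(r)}{r^2(\log\log r)^{-1}}\in(0,\infty),\qquad
\limsup_{r\to\infty}\frac{V(r)}{r^2(\log\log r)^{\theta}}=\begin{cases}0,&\text{if }\theta>1,\\ \infty,&\text{if }\theta<1.\end{cases}\]
\end{theorem}

The main difficulty is to bound from below the probability of an exceptional scale, given what happened on smaller scales. The usual gluing constructions in high dimensions need the pieces being glued to be typical, so they cannot simply be iterated. We therefore start from a typical cluster and modify it in one step. To make it thin, we delete edges at random. This preserves cut edges, and it can only make it easier for the rest of the cluster to escape to infinity. To make it fat, we attach many neighbouring clusters at once. Neither operation changes the smaller scales, and this is all the independence that is required.

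\subsection{Organisation of the article}
Section~\ref{sec:vol} contains the volume and resistance estimates, including the two constructions just described, and the proof of Theorem~\ref{thm:vol}. In Section~\ref{sec:hk} we deduce Theorem~\ref{thm:HK}. Some tail bounds and diagrammatic estimates of a more standard kind are proved in Appendix~\ref{app}.

\section{Laws of the iterated logarithm for the volume}\label{sec:vol}

\subsection{Preliminaries}

Positive constants $c,C$ depend only on the model, while $c_\eta,C_\eta$ may also depend on a parameter $\eta$. All of them may change from line to line. We use the Harris and BK inequalities freely, see \cite{Gri}, together with three known estimates.

First, Assumption~\ref{ass} implies the triangle condition. Thus, by \cite{AN},
\begin{equation}\label{chi}
\lim_{p\uparrow p_c}\chi(p)=\infty,\qquad \chi(p)\leq C(p_c-p)^{-1}\quad\text{for }p<p_c.
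\end{equation}
Second, write $\bP_p^G$ for percolation on a subgraph $G$ of the lattice. By \cite[Theorem~1.2]{KN} and its proof, for all $p\leq p_c$, $G$, $x$ and $r\in\bbN$,
\begin{equation}\label{KN}
\bE_pV(r)\leq Cr,\qquad \bP_p^G\big(\partial B(x,r)\neq\emptyset\big)\leq C/r.
\end{equation}
(The case $p<p_c$ follows from the case $p=p_c$ by taking $G$ to be random.) In particular, $\bP_p(|\cC|\geq n)\leq C/r+Cr/n$ for every $r$, and so
\begin{equation}\label{delta}
\bP_p(|\cC|\geq n)\leq Cn^{-1/2}.
\end{equation}
Third, we have the tree-graph inequalities
\begin{equation}\label{tree}
\bE_p|\cC|^k\leq(2k-3)!!\,\chi(p)^{2k-1},\qquad \bE_pV(r)^k\leq(2k-3)!!\,(\bE_pV(r))^{2k-1}.
\end{equation}
The first is from \cite{AN}, see also \cite[Section~6.3]{Gri}. The second is obtained by the same argument applied to a tree of geodesics from $0$, all of whose segments have length at most $r$.

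Let $\cF_s$ be the finite $\sigma$-field generated by exploring $\cC$ up to level $s$, that is, by revealing all edges with an endpoint in $B(s-1)$. It determines $B(s)$. Under $\bP_p$, given $\cF_\sigma$ for a bounded stopping time $\sigma$, the \emph{unexplored} edges are independent and open with probability $p$.

We abbreviate $\bQ_q$ to $\bQ$, with expectation $\EQ$. \emph{Every estimate involving $q$ is asserted for $q$ close enough to $p_c$, depending on all the other parameters}, and $o(1)$ refers to the limit $q\uparrow p_c$. An estimate on $\bQ(A)$ with $A\in\cF_s$ passes to $\Piic$. Note that $\bQ(\zeta\in B(r))=\bE_qV(r)/\chi(q)=o(1)$.

If $Z\geq0$ is $\cF_r$-measurable and $s\geq r$, then conditioning on $\cF_s$ gives
\[\bE_q[Z|\cC|]\leq\bE_q[ZV(s)]+\chi(q)\bE_q[Z|\partial B(s)|].\]
Averaging over $r\leq s<2r$, we find that
\begin{equation}\label{transfer0}
\EQ Z\leq r^{-1}\bE_q[ZV(2r)]+o(1).
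\end{equation}
The choice $Z=1$ shows that $\bE_qV(r)\geq cr$. Moreover, by \eqref{KN}, \eqref{tree} and the Cauchy--Schwarz inequality,
\begin{equation}\label{transfer}
\bQ(A)\leq C\big(r\bP_q(A)\big)^{1/2}+o(1),\qquad A\in\cF_r.
\end{equation}

The next two statements are proved in Appendix~\ref{app}. We write $\tau_r(x):=\bP_{p_c}(d_\omega(0,x)\leq r)$, and use $*$ for convolution on $\bbZ^d$.

\begin{prop}\label{prop:tail}
Let $r,k\in\bbN$, $\lambda\geq1$ and $\varepsilon\in(0,1)$.
\begin{enumerate}[(i)]
\item If $p\leq(1-\varepsilon)p_c$, then $\bP_p^G(\partial B(x,r)\neq\emptyset)\leq Cr^{-1}e^{-c\varepsilon r}$ for all $G$ and $x$.
\item We have $\EQ V(r)^k\leq(Ckr^2)^k$ and
\[\bQ\big(V(r)\geq\lambda r^2\big)+\bQ\big(V(r)\leq r^2/\lambda\big)\leq Ce^{-c\lambda}.\]
\end{enumerate}
\end{prop}

\begin{lemma}\label{lem:diag}
For all $x\in\bbZ^d$ and $r\in\bbN$, we have $(\tau_r*\tau*\tau*\tau)(x)\leq Cr^{1/2}$, and
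\begin{align}
\EQ\sum_{z\in B(r)}\sum_{w\in\cC}\tau_r(w-z-x)&\leq C\big(r^2\langle x\rangle^{-1}+r^{3/2}\big),\label{diag1}\\
\EQ\sum_{z\in B(r)}\sum_{w\in\cC}(\tau_r*\tau)(w-z-x)&\leq Cr^{5/2}.\label{diag2}
\end{align}
\end{lemma}

\subsection{Bridges and resistance}

A \emph{bridge} is an open edge that lies on no open cycle. The bridges on a geodesic from $0$ to $y$ are exactly the edges that separate $y$ from $0$, and every self-avoiding open path from $0$ to $y$ crosses them in the same order. We start by showing that all long geodesics contain many bridges. The reason is that a geodesic with few bridges would survive a subcritical thinning.

\begin{lemma}\label{lem:bridge}
Let $1\leq\lambda\leq r^{1/100}$. With $\bQ$-probability at least $1-Ce^{-c\lambda}-Cr^{-1/3}$, every geodesic of length $r$ from $0$ contains at least $r/\lambda$ bridges.
\end{lemma}

\begin{proof}
We may suppose that $r$ is large. Set $\ell:=\lceil r^{9/10}\rceil$, and call an edge \emph{replaceable} if it lies on an open cycle of length at most $\ell$. Let $A\in\cF_{2r}$ be the event that some geodesic of length $r$ from $0$ has fewer than $2r/\lambda$ edges that are not replaceable.

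Given $\omega\in A$, fix such a geodesic, and fix a cycle of length at most $\ell$ through each of its replaceable edges. Delete each edge of the lattice independently with probability $\varepsilon:=\lambda/r$. With probability at least $(1-\varepsilon)^{2/\varepsilon}\geq1/16$, no irreplaceable edge of the geodesic is deleted. The probability that some replaceable edge is deleted together with another edge of its cycle is at most $r\ell\varepsilon^2\leq1/32$. Hence, with probability at least $1/32$, the endpoint of the geodesic remains connected to $0$, and its distance from $0$ is then at least $r$. By Proposition~\ref{prop:tail}(i),
\[\bP_q(A)\leq32\,\bP_{(1-\varepsilon)q}\big(\partial B(r)\neq\emptyset\big)\leq Cr^{-1}e^{-c\lambda}.\]
So \eqref{transfer} gives $\bQ(A)\leq Ce^{-c\lambda}$.

An edge of $\cC$ that is neither replaceable nor a bridge lies on an open cycle of length greater than $\ell$. Let $N$ be the number of vertices of $B(r)$ on such cycles. It is enough to prove that
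\begin{equation}\label{longcycles}
\EQ N\leq Cr^2\ell^{-3/2},
\end{equation}
since then $\bQ(N\geq r/\lambda)\leq C\lambda r^{-7/20}\leq Cr^{-1/3}$.

Let $\tau^\ell(x)$ be the $\bP_{p_c}$-probability that $0$ is joined to $x$ by an open path of length at least $\ell/3$ that is self-avoiding, except that its two ends may coincide. On this event, there are at least $c\ell^2$ ways to choose two vertices among the first $\ell/3$ on the path. The BK inequality therefore yields $\tau^\ell\leq C\ell^{-2}\tau_\ell*\tau_\ell*\tau$. By Lemma~\ref{lem:diag} and \eqref{KN},
\[(\tau^\ell*\tau)(0)\leq C\ell^{-3/2},\qquad(\tau^\ell*\tau*\tau)(0)\leq C\ell^{-1/2}.\]
Now let $z\in B(r)$ lie on a long cycle. Follow a geodesic from $0$ towards $z$ until it first meets the cycle, at $a$ say, and call this path the stem. Follow an open path from $\zeta$ until it first meets the stem or the cycle, at $b$ say. We apply the BK inequality to these edge-disjoint paths, noting that the sum over $\zeta$ cancels the factor $\chi(q)^{-1}$ in \eqref{Qdef}. If $b$ is on the stem, then one of the two arcs between $a$ and $z$ is long, and the contribution to $\EQ N$ is at most $Cr^2(\tau^\ell*\tau)(0)$. If $b$ is on the cycle, then one of the three arcs determined by $a,b,z$ has length at least $\ell/3$, and the contribution is at most $Cr(\tau^\ell*\tau*\tau)(0)$. Since $\ell\leq r$, we obtain \eqref{longcycles}.
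\end{proof}

Write $\Reff$ for effective resistance in $\cC$, with unit resistors on the edges. As in \cite{NP,KN}, we bound it from below with the Nash-Williams inequality \cite[Section~2.5]{LP}. Here the cutsets are made of bridges.

\begin{prop}\label{prop:res}
For $1\leq\lambda\leq r^{1/100}$,
\[\bQ\big(\Reff(0,\partial B(3r))\leq cr/\lambda^2\big)\leq Ce^{-c\lambda}+Cr^{-1/3}.\]
\end{prop}

\begin{proof}
Let $\sigma$ be the first level $s\geq r$ with $|\partial B(s)|\leq\lambda r$. By Proposition~\ref{prop:tail}(ii), $\bQ(\sigma>2r)\leq Ce^{-c\lambda}$. On $\{\sigma\leq2r\}$, consider the clusters formed by the open edges that are unexplored at level $\sigma$, and let $N$ be the number of them that meet both $\partial B(\sigma)$ and $\partial B(3r)$.

Unless $\zeta\in B(2r)$, the vertex $\zeta$ lies in the cluster of some $z\in\partial B(\sigma)$. Under $\bP_q$ and given $\cF_\sigma$, this cluster has mean size at most $\chi(q)$. Reveal it first, and then reveal the clusters of the other vertices of $\partial B(\sigma)$ one at a time. By \eqref{KN}, each new cluster reaches distance $r$ from its starting vertex with conditional probability at most $C/r$. Thus, if $\xi$ is binomial with parameters $\lfloor\lambda r\rfloor$ and $1\wedge(C/r)$,
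\[\bQ(\sigma\leq2r,\,N>k)\leq\bE_q\big[|\partial B(\sigma)|;\sigma\leq2r\big]\,\bP(\xi\geq k)+o(1).\]
The expectation is at most $\lambda r\,\bP_q(\partial B(r)\neq\emptyset)\leq C\lambda$. Taking $k$ to be a large multiple of $\lambda$, we see that $N\leq C\lambda$ outside an event of probability $Ce^{-c\lambda}$.

Suppose that this bound holds, together with the event of Lemma~\ref{lem:bridge}. For $1\leq j\leq\lceil r/\lambda\rceil$, let $\Pi_j$ be the set of edges that occur as the $j$th bridge on a geodesic from $0$ to $\partial B(3r)$. These sets are disjoint, and each separates $0$ from $\partial B(3r)$. The edges of $\Pi_j$ have been explored by level $r$, and the parts of $\cC$ that they cut off from $0$ are disjoint. Each of these parts therefore contains a different one of the clusters counted by $N$. Hence $|\Pi_j|\leq C\lambda$, and $\Reff(0,\partial B(3r))\geq\sum_j|\Pi_j|^{-1}\geq cr/\lambda^2$.
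\end{proof}

\subsection{Thin scales}

For $K\in\bbN$ and $\delta>0$, let $\mathrm{Th}(r,\lambda,\delta)\in\cF_{Kr+1}$ be the event that there is a set of vertices $T$ with
\[0\in T\subseteq B(Kr),\qquad |T|\leq Kr^2/\lambda,\qquad \Reff(0,\cC\setminus T)\geq\delta r.\]

\begin{prop}\label{prop:thin}
There is a $K\in\bbN$ for which the following holds. For each $\eta\in(0,1)$, there exist $\delta>0$ and $\lambda_0$ such that, for all integers $\lambda\geq\lambda_0$ and $r\geq e^\lambda$, and all $E\in\cF_{\lfloor r/\lambda\rfloor}$ with $\Piic(E)>\eta$,
\[\Piic\big(E\cap\mathrm{Th}(r,\lambda,\delta)\big)\geq e^{-K\lambda}.\]
\end{prop}

\begin{proof}
It suffices to prove this with $\bQ$ in place of $\Piic$. Set $\rho:=\lfloor r/\lambda\rfloor$ and $\varepsilon:=\lambda/r$. Let $\sigma$ be the smaller of $2\rho$ and the first level $s\geq\rho$ with $|\partial B(s)|\leq r$, and define
\[E':=E\cap\{|\partial B(\sigma)|\leq r,\ V(\sigma)\leq r\rho\}\in\cF_\sigma.\]
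This event contains $E\cap\{V(2\rho)\leq r\rho\}$. By Proposition~\ref{prop:tail}(ii) and Lemma~\ref{lem:bridge}, we can choose $\delta$, and then $\lambda_0>2/\delta$, so that the following has $\bQ$-probability at least $\eta/2$:
\begin{equation}\label{typical}
\text{$E'$ occurs, $\zeta\notin B(r)$, and every geodesic of length $r$ from $0$ has at least $2\delta r$ bridges.}
\end{equation}

\smallskip\noindent\emph{Step 1: cutting at a bridge.}
Let $T$ be a finite connected subgraph of the lattice containing $0$. An oriented lattice edge $e=(u,v)$ with $u\in T$ and $v\notin T$ is called an \emph{exit} of $T$. We give it the weight
\[w(T,e):=\chi(q)^{-1}\,\bE_q\big|\{y:v\leftrightarrow y\text{ by a path with no vertex in }T\}\big|\leq1,\]
which is decreasing in $T$. The exit is \emph{good} if $T$, viewed as a configuration, belongs to $E'$, if $u$ is within distance $r$ of $0$ in $T$, and if at least $\delta r$ bridges of $T$ separate $u$ from $0$. Let $Z(T)\leq\Delta|T|$ be the total weight of the good exits, and write $Z:=Z(\cC)$.

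If a bridge $e$ separates $\zeta$ from $0$, orient it away from $0$, and let $T_e$ be the component of $0$ in $\cC\setminus e$. Closing $e$ and summing over $\zeta$ shows that, for any family $\cT$ of finite graphs,
\begin{equation}\label{cut}
\EQ\,\#\{e:T_e\in\cT,\ e\text{ is a good exit of }T_e\}=\frac{q}{1-q}\,\bE_q[Z;\cC\in\cT].
\end{equation}
Since $\delta r>2\rho$, an edge preceded by $\delta r$ bridges is not seen by the exploration up to level $\sigma$. For such an edge, $T_e\in E'$ if and only if $\omega\in E'$. On the event \eqref{typical}, at least $\delta r/2$ bridges $e$ are therefore good exits of $T_e$, and \eqref{cut} gives $\bE_qZ\geq c_\eta r$.

\smallskip\noindent\emph{Step 2: thinning.}
Let $\tilde\bP$ be the law obtained from $\bP_q$ by deleting, independently with probability $\varepsilon$, each edge that is unexplored at level $\sigma$. These edges are then open with probability $p:=(1-\varepsilon)q$, and $\chi(p)\leq Cr/\lambda$ by \eqref{chi}. Let $(u,v)$ be a good exit of the original cluster. A given geodesic from $0$ to $u$ survives the deletion with probability at least $(1-\varepsilon)^r\geq4^{-\lambda}$. If it does, then $(u,v)$ is a good exit of the new cluster, and its weight has not decreased. Hence
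\begin{equation}\label{thinned}
\tilde\bE Z\geq c_\eta4^{-\lambda}r.
\end{equation}

\smallskip\noindent\emph{Step 3: the thinned cluster is small.}
Order the lattice paths by length, breaking ties in a fixed way, and split the term of $Z$ belonging to $e=(u,v)$ according to the first open path $\gamma$ from $0$ to $u$. Only paths of length at most $r$ contribute. Condition on an atom of $\cF_\sigma$ contained in $E'$, and on $\gamma$ being open. The remaining edges are independent, and
\[\one_{\{\gamma\text{ is the first open path from $0$ to $u$}\}}\,\one_{\{\gamma\text{ has at least $\delta r$ bridges}\}}\,\one_{\{v\notin\cC\}}\,w(\cC,e)\]
is a decreasing function of them. On the other hand, $|\cC|$ is increasing, and its conditional mean is at most
\[V(\sigma)+(|\partial B(\sigma)|+r)\chi(p)\leq M/2,\qquad\text{where }M:=C_1r^2/\lambda\]
for a suitable $C_1$ not depending on $\eta$. By the Harris inequality, $\tilde\bE[Z|\cC|]\leq\frac M2\tilde\bE Z$, and so
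\begin{equation}\label{small}
\tilde\bE[Z;|\cC|\leq M]\geq\tfrac12\tilde\bE Z.
\end{equation}

We also need to restrict the radius. Note that $Z$ vanishes unless the $\cF_\sigma$-measurable event $E'\cap\{\partial B(\rho)\neq\emptyset\}$ occurs. This event has probability at most $C/\rho$, and $\Delta M\cdot C/\rho\leq Cr$. On $E'$ we have $|\partial B(\sigma)|\leq r$. Applying Proposition~\ref{prop:tail}(i) to each vertex of $\partial B(\sigma)$, we obtain, for integers $J\geq2$,
\[\tilde\bE\big[Z;|\cC|\leq M,\ \partial B(Jr)\neq\emptyset\big]\leq Cre^{-c(J-1)\lambda}.\]
Fix $J$ with $c(J-1)\geq2$. Let $\cT$ be the family of graphs with at most $M$ vertices, all within graph distance $Jr$ of $0$, and put $Z':=Z\one_{\{\cC\in\cT\}}$. If $\lambda_0$ is large, then \eqref{thinned} and \eqref{small} imply that $\tilde\bE Z'\geq c_\eta4^{-\lambda}r$.

\smallskip\noindent\emph{Step 4: removing the thinning.}
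We use a change of measure along the exploration of the cluster (cf.\ \cite{DM}). Continue the exploration from level $\sigma$, one edge at a time, until $\cC$ has been found. Let $\Lambda$ be the likelihood ratio of $\bP_q$ with respect to $\tilde\bP$ for the edges so revealed. Under $\tilde\bP$, each edge multiplies $\Lambda^{-1}$ by a factor of conditional mean
\[\frac{p^2}{q}+\frac{(1-p)^2}{1-q}=1+\frac{(q-p)^2}{q(1-q)}\leq1+C\varepsilon^2.\]
At most $\Delta M$ edges are revealed on $\{|\cC|\leq M\}$. Hence, by optional stopping,
\[\tilde\bE\big[\Lambda^{-1};|\cC|\leq M\,\big|\,\cF_\sigma\big]\leq(1+C\varepsilon^2)^{\Delta M}\leq e^{C\lambda}.\]
As in Step 3, it follows that $\tilde\bE[Z'\Lambda^{-1}]\leq Cre^{C\lambda}$. By the Cauchy--Schwarz inequality,
\[\bE_qZ'=\tilde\bE[Z'\Lambda]\geq\frac{(\tilde\bE Z')^2}{\tilde\bE[Z'\Lambda^{-1}]}\geq c_\eta re^{-C\lambda}.\]

We now return to \eqref{cut}. The edges counted on its left-hand side all lie among the first $r+1$ steps of a geodesic from $0$ to $\zeta$. So at least one of them exists with $\bQ$-probability at least $c_\eta e^{-C\lambda}$. If $e$ is such an edge, then $E$ occurs and $T_e\in\cT$. Moreover, $e$ is the only open edge leaving $T_e$ and it is preceded by at least $\delta r$ bridges, so that $\Reff(0,\cC\setminus T_e)\geq\delta r$. The result follows on taking $K$ larger than $J$, $C_1$ and $C+1$, and increasing $\lambda_0$.
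\end{proof}

\subsection{Fat scales}

\begin{prop}\label{prop:fat}
For each $\eta\in(0,1)$, there exist $\delta>0$ and $\lambda_0$ such that, for all integers $\lambda\geq\lambda_0$ and $r\geq e^\lambda$, and all $E\in\cF_{\lfloor r/\lambda\rfloor}$ with $\Piic(E)>\eta$,
\[\Piic\big(E\cap\{V(4r)\geq\delta\lambda r^2\}\big)\geq\lambda^{-3\lambda}.\]
\end{prop}

\begin{proof}
Again we work under $\bQ$, with $\rho:=\lfloor r/\lambda\rfloor$. Given $\cC$ and $\zeta$, the edges with no endpoint in $\cC$ are independent and open with probability $q$. Let $\cE$ be the set of oriented lattice edges $e=(u,v)$ with $u\in B(2r)\setminus B(\rho)$ and $v\notin\cC$, and put $b(e):=|B(v,r)|$. We refer to $v$ as the head of $e$.

\smallskip\noindent\emph{Step 1: a first moment.}
We claim that
\begin{equation}\label{first}
\EQ\Big[\one_E\sum_{e\in\cE}b(e)\Big]\geq c_\eta r^3.
\end{equation}
The argument is a gluing construction based on the open triangle diagram, in the tradition of \cite{AN,BA}. Let $J\in\bbN$, to be chosen depending on $\eta$, and write $z':=z+J\mathbf e_1$. Call $z\in B(r)$ \emph{admissible} if the segment $\{z,z+\mathbf e_1,\dots,z'\}$ avoids $B(\rho)$. There are at least $V(r)-(J+1)V(\rho)$ admissible vertices. By Proposition~\ref{prop:tail}(ii), there is a $\delta_0>0$ depending only on $\eta$ such that this number exceeds $\delta_0r^2$ with probability at least $1-\eta/2$, provided that $\lambda_0$ is large in terms of $\eta$ and $J$.

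In an independent percolation configuration, an open path of length at most $r$ from $z'$ either avoids the vertex set of $\cC$ or passes through some $w\in\cC$. By the BK inequality, \eqref{KN} and the bound $\bE_qV(r)\geq cr$,
\[\EQ\big[|B(z',r)|\one_{\{z'\notin\cC\}}\,\big|\,\cC,\zeta\big]\geq cr-Cr\sum_{w\in\cC}\tau_r(w-z').\]
Summing over admissible $z$ and using \eqref{diag1}, we obtain
\begin{equation}\label{far}
\EQ\Big[\one_E\sum_{z\text{ admissible}}|B(z',r)|\one_{\{z'\notin\cC\}}\Big]\geq c\eta\delta_0r^3-Cr^3/J-Cr^{5/2}.
\end{equation}
We fix $J$ so that the right-hand side is at least $c_\eta r^3$ for large $r$.

Consider a quadruple $(\omega,\zeta,z,y)$ counted in \eqref{far}, where $y\in B(z',r)$, and fix a geodesic $\gamma$ from $z'$ to $y$. Let $v$ be the first vertex of the segment from $z$ to $z'$ that lies on $\gamma$. Let $S$ be the non-empty set of vertices of the segment before $v$, and let $u$ be the last of them. Close all edges of $\cC(z')$ with an endpoint in $S$, and then open the edges joining consecutive vertices of $S$.

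No edge with an endpoint in $B(\rho)$ has changed, so $E$ still occurs and $B(\rho)$ is as before. No edge of $\cC$ has been closed, so $\zeta$ is still connected to $0$, and $u\in B(r+J)\setminus B(\rho)$. The path $\gamma$ is still open, and the new cluster of $v$ is contained in $\cC(z')\setminus S$. In the new configuration we thus have $(u,v)\in\cE$ and $y\in B(v,r)$. Given $(u,v)$, there are at most $J$ choices for $z$, and for each of them the changes are confined to a fixed set of at most $\Delta J$ edges. The map is therefore at most $C_\eta$-to-one and changes probabilities by a factor of at most $C_\eta$. This proves \eqref{first}.

\smallskip\noindent\emph{Step 2: many large neighbouring clusters.}
Call $e\in\cE$ \emph{rich} if $b(e)\geq\delta r^2$, and let $N$ be the number of rich edges. By Proposition~\ref{prop:tail}(ii), $\EQ|\cE|^k\leq Cr^{2k}$ for $k=1,2$. Given $\cC$, each $b(e)$ is stochastically dominated by $V(r)$ under $\bP_q$. So, by \eqref{delta}, the edges that are not rich contribute at most $C\delta^{1/2}r^3$ to \eqref{first}. We fix $\delta=\delta(\eta)$ such that this is at most half of the lower bound there. By \eqref{tree}, $\EQ\sum_{e\in\cE}b(e)^2\leq Cr^5$, and the Cauchy--Schwarz inequality gives
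\[\EQ[\one_EN]\geq c_\eta r.\]

Let $N'$ be the number of ordered pairs of rich edges, possibly equal, whose heads lie in the same cluster. For $e,e'\in\cE$ with heads $v,v'$, the BK inequality shows that
\[\EQ\big[b(e)\one_{\{v\leftrightarrow v'\}}\,\big|\,\cC,\zeta\big]\leq Cr(\tau_r*\tau)(v'-v).\]
Applying \eqref{diag2} with $2r$ in place of $r$, we find that $\EQ N'\leq C(\delta r^2)^{-1}r\cdot r^{5/2}=C_\eta r^{3/2}$. By the BK inequality and \eqref{delta}, two given edges of $\cE$ are both rich, with heads in different clusters, with conditional probability at most $C/(\delta r^2)$. Hence $\EQ N^2\leq C_\eta r^2$. The Paley--Zygmund and Markov inequalities now yield, for large $r$,
\[\bQ\big(E\cap\{N\geq c_\eta r,\ N'\leq r^{7/4}\}\big)\geq c_\eta.\]
Let $Y_0$ be the number of sequences of $\lambda$ rich edges whose heads lie in pairwise different clusters. Then $Y_0\geq N^\lambda-\frac12\lambda^2N'N^{\lambda-2}$. Since $\lambda\leq\log r$, this is at least $N^\lambda/2$ on the above event, and so
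\[\EQ[\one_EY_0]\geq(c_\eta r)^\lambda.\]

\smallskip\noindent\emph{Step 3: attaching the clusters.}
Let $Y$ be the number of sequences of $\lambda$ bridges of $\cC$ such that the parts that they cut off from $0$ are pairwise disjoint, and each part contains at least $\delta r^2$ vertices of $B(4r)$. Opening the edges of a sequence counted by $Y_0$ produces a sequence counted by $Y$, and preserves $E$ and the connection from $0$ to $\zeta$. For a fixed sequence, this map is injective and multiplies probabilities by $(q/(1-q))^\lambda$. Hence $\EQ[\one_EY]\geq(c_\eta r)^\lambda$.

Each vertex of $B(4r)$ is separated from $0$ by at most $4r$ bridges. It follows that $Y\leq(4V(4r)/(\delta r))^\lambda$, and so $\EQ Y^2\leq(C_\eta\lambda r)^{2\lambda}$ by Proposition~\ref{prop:tail}(ii). Consequently, if $\lambda_0$ is large,
\[\bQ(E\cap\{Y>0\})\geq\frac{(\EQ[\one_EY])^2}{\EQ Y^2}\geq(c_\eta/\lambda)^{2\lambda}\geq\lambda^{-3\lambda}.\]
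Since $V(4r)\geq\delta\lambda r^2$ on $\{Y>0\}$, the proof is complete.
\end{proof}

\subsection{Almost-sure statements}

Define $r_k:=2^{k^2}$, so that $\log\log r_k\sim2\log k$. With $K$ as in Proposition~\ref{prop:thin}, set, for large $k$,
\[\lambda_k:=\Big\lfloor\frac{\log k}{K}\Big\rfloor,\qquad\lambda_k':=\Big\lfloor\frac{\log k}{3\log\log k}\Big\rfloor.\]

\begin{prop}\label{prop:as}
The following hold $\Piic$-a.s.
\begin{enumerate}[(i)]
\item For all large $r$,
\[\frac{cr^2}{\log\log r}\leq V(r)\leq Cr^2\log\log r,\qquad\Reff(0,\cC\setminus B(r))\geq\frac{cr}{(\log\log r)^2}.\]
\item For some $\delta=\delta(\omega)>0$, the event $\mathrm{Th}(r_k,\lambda_k,\delta)$ occurs for infinitely many $k$.
\item For some $\delta=\delta(\omega)>0$, we have $V(4r_k)\geq\delta\lambda_k'r_k^2$ for infinitely many $k$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), apply Propositions~\ref{prop:tail}(ii) and \ref{prop:res} with $r=2^j$ and $\lambda$ a large multiple of $\log j$. The resulting bounds are summable in $j$, so the claim follows from the Borel--Cantelli lemma and monotonicity in $r$.

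For (ii), fix $\eta$, take $\delta$ from Proposition~\ref{prop:thin}, and write $A_k:=\mathrm{Th}(r_k,\lambda_k,\delta)$. For large $k_0$ and $k>k_0$, we have $Kr_{k-1}+1\leq\lfloor r_k/\lambda_k\rfloor$. Hence
\[E_k:=\bigcap_{k_0\leq j<k}A_j^c\in\cF_{\lfloor r_k/\lambda_k\rfloor}.\]
If $\Piic(E_k)>\eta$ for every $k>k_0$, then the disjoint events $E_k\cap A_k$ have probability at least $e^{-K\lambda_k}\geq1/k$, which is impossible. So $\Piic(\bigcup_{j\geq k_0}A_j)\geq1-\eta$ for all large $k_0$, and infinitely many $A_k$ occur with probability at least $1-\eta$. Since $\eta$ was arbitrary, (ii) follows.

Part (iii) is obtained in the same way from Proposition~\ref{prop:fat}, using that $\{V(4r_k)\geq\delta\lambda_k'r_k^2\}\in\cF_{4r_k}$ and $(\lambda_k')^{-3\lambda_k'}\geq1/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
Proposition~\ref{prop:as}(i) shows that the liminf is positive, and that the limsup vanishes for $\theta>1$. Part (iii) shows that the limsup is infinite for $\theta<1$. Finally, resistance is bounded above by graph distance, so the set $T$ in the definition of $\mathrm{Th}(r_k,\lambda_k,\delta)$ contains $B(\delta r_k/2)$. By part (ii), $V(\delta r_k/2)\leq Kr_k^2/\lambda_k$ for infinitely many $k$, and the liminf is finite.
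\end{proof}

\section{Heat kernel estimates}\label{sec:hk}

We now convert Proposition~\ref{prop:as} into Theorem~\ref{thm:HK}. The next result plays the role that \cite[Proposition~3.1]{ACK} has for the trap model. Bounds of this type are well known, see \cite{BJKS,BK} and \cite[Lemma~4.2]{Cro}, and we include the short proof. What matters for us is that the set $T$ in part (ii) need not be a ball.

\begin{prop}\label{prop:hk}
Suppose that $\cC$ is infinite, and let $n\in\bbN$.
\begin{enumerate}[(i)]
\item For every $r>0$, we have $p^\omega_{2n}(0,0)\leq C\big(V(r)^{-1}+r/n\big)$.
\item Let $T\ni0$ be finite, and let $0<R\leq\Reff(0,\cC\setminus T)$. If $n\leq RV(R/16)/32$, then $p^\omega_{2n}(0,0)\geq(4\Delta|T|)^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $g(y):=\sum_{k\geq0}(1+1/n)^{-k-1}p^\omega_k(0,y)$. Then $\sum_yg(y)\deg_\cC(y)=n$, and testing the resolvent equation against $g$ gives
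\[\sum_{\{x,y\}\text{ edge of }\cC}(g(x)-g(y))^2\leq g(0).\]
Some $y\in B(r)$ satisfies $g(y)\leq n/V(r)$. Applying the Cauchy--Schwarz inequality along a geodesic from $0$ to $y$, we obtain $g(0)\leq n/V(r)+(rg(0))^{1/2}$, and so
\begin{equation}\label{green}
g(0)\leq r+2n/V(r).
\end{equation}
Since $p^\omega_{2k}(0,0)$ is non-increasing in $k$, we have $g(0)\geq cnp^\omega_{2n}(0,0)$, which proves (i).

For (ii), recall that the walk started from $0$ leaves $T$ before returning to $0$ with probability $(\deg_\cC(0)\Reff(0,\cC\setminus T))^{-1}$. Decomposing according to the last visit to $0$ before $T$ is first left, and using \eqref{green} with $r=R/16$, we find that
\[P^\omega_0(X_n\notin T)\leq\frac1R\sum_{k=0}^np^\omega_k(0,0)\leq\frac{4g(0)}{R}\leq\frac12.\]
By the Cauchy--Schwarz inequality again,
\[\frac14\leq P^\omega_0(X_n\in T)^2\leq\Delta|T|\sum_yp^\omega_n(0,y)^2\deg_\cC(y)=\Delta|T|\,p^\omega_{2n}(0,0).\qedhere\]
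\end{proof}

In the remaining proofs, $\omega$ is such that the conclusions of Proposition~\ref{prop:as} hold, and $c(\omega),C(\omega)$ denote positive constants that may depend on it.

\begin{proof}[Proof of Theorem~\ref{thm:HK}(i)]
Take $r=(n\log\log n)^{1/3}$ in Proposition~\ref{prop:hk}(i). The lower volume bound of Proposition~\ref{prop:as}(i) gives, for large $n$,
\[p^\omega_{2n}(0,0)\leq Cn^{-2/3}(\log\log n)^{1/3}.\]
Thus the limsup is finite.

Next, let $k$ be a large integer for which $\mathrm{Th}(r_k,\lambda_k,\delta)$ occurs, let $T$ be the associated set, and put $R:=\delta r_k$. By Proposition~\ref{prop:as}(i), the condition of Proposition~\ref{prop:hk}(ii) holds for
\[n_k:=\big\lfloor c\delta^3r_k^3/\log\log r_k\big\rfloor.\]
Since $|T|\leq Kr_k^2/\lambda_k$, we deduce that
\[p^\omega_{2n_k}(0,0)\geq\frac{c\log\log r_k}{r_k^2}\geq c(\omega)\,n_k^{-2/3}(\log\log n_k)^{1/3}.\]
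There are infinitely many such $k$, so the limsup is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HK}(ii)]
Let $k$ be a large integer with $V(4r_k)\geq\delta\lambda_k'r_k^2$, and put $n_k:=\lambda_k'r_k^3$. Proposition~\ref{prop:hk}(i) with $r=4r_k$ yields
\[p^\omega_{2n_k}(0,0)\leq\frac{C(\omega)}{\lambda_k'r_k^2}\leq C(\omega)\,n_k^{-2/3}\Big(\frac{\log\log\log n_k}{\log\log n_k}\Big)^{1/3}.\]
Hence the liminf is zero for $\theta<1/3$.

For the other bound, take $T=B(r)$ and $R=cr/(\log\log r)^2$. By Proposition~\ref{prop:as}(i), we have $RV(R/16)\geq cr^3/(\log\log r)^7$ for large $r$. So Proposition~\ref{prop:hk}(ii) applies when $r=\lceil Cn^{1/3}(\log\log n)^{7/3}\rceil$, and gives
\[p^\omega_{2n}(0,0)\geq\frac{c}{r^2\log\log r}\geq cn^{-2/3}(\log\log n)^{-17/3}\]
for all large $n$. Hence the liminf is infinite for $\theta>17/3$.
\end{proof}

\appendix
\section{Tail bounds and diagrammatic estimates}\label{app}

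The argument with thin levels used below goes back to \cite{NP,KN}, and closely related exponential bounds appear in \cite{Hut}. We give the details in the form that we need.

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
We first show that, for $p\leq p_c$ and any subgraph $G$,
\begin{equation}\label{skinny}
\bP^G_p\big(\partial B(r)\neq\emptyset,\ V(r)\leq r^2/\lambda\big)\leq Cr^{-1}e^{-c\lambda}.
\end{equation}
The event is empty if $\lambda>r$, so suppose that $\lambda\leq r$. Call a level $s$ \emph{thin} if $|\partial B(s)|\leq4r/\lambda$. On the event in question, at least $r/4$ levels in $[r/2,r]$ are thin. By \eqref{KN}, we can choose $h\in\bbN$ with $h\leq Cr/\lambda$ such that, given $\cF_s$ and that $s$ is thin, $\partial B(s+h)$ is non-empty with probability at most $1/2$. Let $\sigma_1$ be the first thin level that is at least $r/2$, and $\sigma_{i+1}$ the first that is at least $\sigma_i+h$. At least $r/(4h)\geq c\lambda$ of these stopping times are at most $r$, and the exploration must survive for $h$ further levels after each of them, except possibly the last. It must also reach level $\lceil r/2\rceil$, which has probability at most $C/r$. This proves \eqref{skinny}.

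Next, suppose that a positive random variable $W$ satisfies $\bE W^k\leq(2k-3)!!\,m^{2k-1}$ for all $k\in\bbN$. Summing the exponential series gives $\bE[We^{W/(4m^2)}]\leq\sqrt2\,m$, and hence
\begin{equation}\label{exp}
\bP(W\geq n)\leq\sqrt2\,mn^{-1}e^{-n/(4m^2)}.
\end{equation}

In part (i), we may take $x=0$ by translation, and $\lambda:=\varepsilon r\geq1$ by \eqref{KN}. By \eqref{chi} and \eqref{tree}, we can apply \eqref{exp} to $W=|\cC|$ with $m=C/\varepsilon$ and $n=r^2/\lambda$. This gives $\bP_p^G(|\cC|\geq r^2/\lambda)\leq Cr^{-1}e^{-c\lambda}$. Adding \eqref{skinny} completes the proof of (i).

In part (ii), the moment bound follows from \eqref{transfer0}, \eqref{tree} and \eqref{KN}. Applying \eqref{exp} to $W=V(r)$ with $m=Cr$ gives $\bP_q(V(r)\geq\lambda r^2)\leq Cr^{-1}e^{-c\lambda}$. We transfer this bound and \eqref{skinny} to $\bQ$ by means of \eqref{transfer}. Since $\bQ(\partial B(r)=\emptyset)\leq\bQ(\zeta\in B(r))=o(1)$, we are done.
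\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diag}]
By Assumption~\ref{ass} and the convolution estimate of \cite[Proposition~1.7]{HHS},
\[(\tau*\tau*\tau)(x)\leq C\langle x\rangle^{6-d}\leq C\langle x\rangle^{-1}.\]
So, for the first claim, it is enough to bound $\sum_y\tau_r(y)\langle x-y\rangle^{-1}$. The terms with $|x-y|>r^{1/2}$ contribute at most $Cr^{1/2}$, since $\sum_y\tau_r(y)\leq Cr$. For the others, we use $\tau_r(y)\leq C\langle y\rangle^{2-d}$ and distinguish according to which of $|y|$ and $|x-y|$ is smaller. Their contribution is then at most $C\sum_{|y|\leq r^{1/2}}\langle y\rangle^{1-d}\leq Cr^{1/2}$.

Now let $z\in B(r)$ and $w\in\cC$. Take a geodesic from $0$ to $z$. Follow an open path from $\zeta$ until it first meets this geodesic, at $a$ say. Then follow an open path from $w$ until it first meets either of the previous two paths, at $b$ say. The vertex $b$ lies between $a$ and $z$, between $0$ and $a$, or between $a$ and $\zeta$. Apply the BK inequality in each case, and sum over $a$, $b$ and $\zeta$. For any $f\geq0$, this gives
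\[\EQ\sum_{z\in B(r)}\sum_{w\in\cC}f(w-z)\leq\sum_y\Big(Cr^2(\tau_r*\tau)(y)+Cr(\tau_r*\tau*\tau)(y)\Big)f(y),\]
where the first term comes from the first case and the second from the other two. For $f=\tau_r(\cdot-x)$, the two sums are bounded by $Cr^2\langle x\rangle^{-1}$ and $Cr\cdot r^{1/2}$, which is \eqref{diag1}. For $f=(\tau_r*\tau)(\cdot-x)$, they are bounded by $Cr^2\cdot r^{1/2}$ and $Cr\cdot r\cdot r^{1/2}$, which is \eqref{diag2}.
\end{proof}

\end{document}
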